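\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath}
\usepackage{enumitem}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\title{A short proof that $4$-connected planar triangulations decompose into two trees and one path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Knauer and Ueckerdt proved that the edges of a $4$-connected planar triangulation can be partitioned into a Hamiltonian path and two trees.
We give a short, self-contained proof.
One reduction replaces their seven cases, and the induction keeps track of neither edge orientations nor acyclicity.
We also show that a planar triangulation with a spanning tree of maximum degree $d$ decomposes into two trees and a spanning tree of maximum degree at most $d+1$.
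This yields their other two decomposition theorems.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, and a \emph{decomposition} of a graph is a partition of its edge set.
By a theorem of Nash-Williams~\cite{NW}, three forests suffice to decompose a planar graph.
Gon\c{c}alves~\cite{Gon} showed that one of them can be required to have maximum degree at most $4$.
For $4$-connected triangulations, Knauer and Ueckerdt~\cite{KU} lowered this bound to $2$, in a form that strengthens Whitney's theorem~\cite{Whi} that these graphs are Hamiltonian.

\paragraph{Our Results.}

Our main contribution is a simpler proof of their theorem.

\begin{thm}[Knauer and Ueckerdt~\cite{KU}]\label{thm:main}
The edges of any $4$-connected planar triangulation can be partitioned into a Hamiltonian path and two trees.
\end{thm}

The proof uses only Euler's formula and elementary facts about plane graphs.
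In particular, it does not assume Whitney's theorem.
The same key lemma handles triangulations with separating triangles.

\begin{thm}\label{thm:degree}
If a planar triangulation has a spanning tree of maximum degree at most $d$, then it decomposes into two trees and a spanning tree of maximum degree at most $d+1$.
\end{thm}

The other two decomposition theorems of~\cite{KU} follow at once.

\begin{cor}[Knauer and Ueckerdt~\cite{KU}]\label{cor:rest}
Any planar triangulation decomposes into two trees and a spanning tree of maximum degree at most $4$.
If it has a Hamiltonian path, then $4$ can be replaced by $3$.
\end{cor}

\paragraph{Related Work.}

Balogh \textit{et al.}~\cite{Bal} conjectured the bound $4$ for planar graphs and showed that it cannot be lowered.
The bounds $2$ and $3$ above are also optimal~\cite{KU}.

Whitney~\cite{Whi} finds a Hamiltonian path in a triangulated disc whose boundary consists of three induced paths.
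His induction treats several configurations of chords separately, and in the remaining case cuts along a path in the neighborhood of one side.
Asano, Kikuchi and Saito~\cite{AKS} turned this approach into a linear-time algorithm, which Biedl and Kindermann~\cite{BK} extended to Tutte paths.
These arguments also proceed by cases.
The only earlier proof of Theorem~\ref{thm:main} that we know is the one in~\cite{KU}.
It follows Whitney through seven cases, several with subcases, and maintains an oriented $3$-coloring of the edges subject to eight conditions.

We take Whitney's cut, in the shortest-path form of Case~7 of~\cite{KU}.
Also from~\cite{KU} come the ideas of attaching one color to two sides and the other color to the third, and of exchanging the colors in some parts.
The simplification comes from two changes.
\begin{itemize}
\item We allow separating triangles on one outer edge, and we cut along just one edge at each vertex of the path.
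The reduction then applies to every instance other than $K_4$, so the other six cases are not needed.
\item We ask only that the color classes be \emph{connected}.
A single edge count at the end shows that they are trees.
\end{itemize}
For Theorem~\ref{thm:degree} we split the graph along its separating triangles, as in~\cite{KU}.
Path reversals in a spanning tree replace the triangle assignments used there.

\paragraph{Organization of the Paper.}

Section~\ref{sec:key} contains the induction.
In Section~\ref{sec:proofs} we first derive Theorem~\ref{thm:main}, and then Theorem~\ref{thm:degree} and Corollary~\ref{cor:rest}.
Section~\ref{sec:conc} has closing remarks.

\section{The Key Lemma}\label{sec:key}

Let $G$ be a plane triangulation with at least four vertices, and let $G^\circ$ be the subgraph induced by its inner vertices.
A triangle of $G$ is \emph{filled} if some vertex lies inside it; otherwise it bounds an inner face.
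The \emph{apex} of an outer edge is the third vertex of the inner face at that edge.
We write $N(v)$ for the set of neighbors of $v$.

\begin{defn}
The triangulation $G$ is \emph{admissible for $(a,b,c)$} if $abc$ is its outer triangle and every filled triangle has $bc$ as an edge.
\end{defn}

We obtain smaller triangulations as follows.
Let $Z$ be a cycle of $G$ and $pq$ an edge of $Z$.
Keep the part of $G$ drawn on or inside $Z$, and join a new vertex $o$ to all vertices of $Z$ so that $opq$ is the outer triangle.
We call the result the \emph{cone over $Z$ at $pq$}.
In the cone, the apex of $op$ is the neighbor of $p$ on $Z$ other than $q$, and likewise for $oq$.
Moreover,
\begin{itemize}
\item[$(*)$] a filled triangle of the cone other than $opq$ either is a filled triangle of $G$ drawn on or inside $Z$, or consists of $o$ and a chord of $Z$.
\end{itemize}

A vertex \emph{reaches} a set \emph{in red} if a red path, possibly of length zero, joins it to a vertex of that set.
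The same goes for blue.

\begin{lem}\label{lem:key}
Let $G$ be admissible for $(a,b,c)$, let $x$ be the apex of $ac$, and let $z$ be the apex of $bc$.
Then $G^\circ$ has an edge coloring in black, red and blue such that
\begin{enumerate}[label=(\arabic*)]
\itemsep0pt
\item the black edges form a Hamiltonian path of $G^\circ$ with ends $x$ and $z$,\label{it:black}
\item every vertex of $G^\circ$ reaches $N(a)\cup N(c)$ in red,\label{it:red}
\item every vertex of $G^\circ$ reaches $N(b)$ in blue.\label{it:blue}
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on the number of inner vertices.
The neighbors of $a$ form a cycle $L=c\,A\,b$, where $A$ is a path from $x$ to the apex $y$ of $ab$.
This cycle has no chord, since a chord would form with $a$ a filled triangle that does not contain $bc$.
If no vertex lies inside $L$, then $L$ bounds a face, so $G=K_4$ and there is nothing to color.
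Assume from now on that some vertex lies inside $L$.

\medskip\noindent\textbf{Cutting.}
Since $L$ has no chord, each edge of $L$ forms a face with a vertex inside $L$.
List the edges from $A$ to the interior of $L$ in their planar order along $A$, from $x$ to $y$.
Consecutive edges lie on a common face, so their ends inside $L$ are equal or adjacent.
The first of these ends is adjacent to $c$, and the last to $b$.
Hence there is a path $v_0v_1\dots v_{k+1}$ from $v_0=c$ to $v_{k+1}=b$, with $k\ge1$, such that each of $v_1,\dots,v_k$ lies inside $L$ and has a neighbor on $A$.
Choose such a path with $k$ minimum.
Together with $bc$ it forms a chordless cycle, which we call $Z_{k+1}$.

Let $u_i$ be the \emph{last} neighbor of $v_i$ on $A$.
Then $u_0=x$ and $u_{k+1}=y$.
The edges $v_1u_1,\dots,v_ku_k$ are drawn without crossings in the disc between the paths $cAb$ and $v_0\dots v_{k+1}$.
So $u_0,\dots,u_{k+1}$ occur on $A$ in this order, possibly with repetitions, and these edges cut the disc into smaller discs bounded by the cycles
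\[
 Z_i=v_i\,A[u_i,u_{i+1}]\,v_{i+1}\qquad(0\le i\le k).
\]
Here $A[u_i,u_{i+1}]$ is the subpath of $A$ from $u_i$ to $u_{i+1}$; see Figure~\ref{fig:cut}.

For $0\le i\le k$, let $G_i$ be the cone over $Z_i$ at $v_iv_{i+1}$.
Let $G_{k+1}$ be the cone over $Z_{k+1}$ at $bc$.
The graphs $H_i=G_i^\circ$ are subgraphs of $G^\circ$ and cover its vertices.
The graph $H_{k+1}$ contains $v_1,\dots,v_k$ and is disjoint from the others.
Two of $H_0,\dots,H_k$ can meet only in a common end of their subpaths of $A$.
In particular, the $H_i$ are edge-disjoint, and each has fewer vertices than $G^\circ$.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.3pt}]
\fill[black!10] (2.5,2)--(7.5,2)--(5,3.2)--cycle;
\foreach \p in {0,2.5,5,7.5}{\fill[black!10] (\p,0)--(\p+2.5,0)--(\p+1.25,1.3)--cycle;}
\draw[gray] (0,0) rectangle (10,2);
\draw[gray] (0,2) .. controls (2.5,4.3) and (7.5,4.3) .. (10,2);
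\draw[gray] (0,2)--(5,3.2)--(10,2);
\draw[gray] (0,2)--(1.25,1.3) (10,2)--(8.75,1.3);
\foreach \p in {2.5,5,7.5}{\draw[blue,thick] (\p,2)--(\p,0) (\p,2)--(\p-1.25,1.3) (\p,2)--(\p-0.625,0.65);}
\foreach \p in {2.5,5}{\draw[red,thick] (\p,2)--(\p+1.25,1.3) (\p,2)--(\p+0.625,0.65);}
\draw[blue,thick] (7.5,2)--(8.125,0.65);
\foreach \p in {0,2.5,5}{\draw[very thick,dashed] (\p,0) .. controls (\p+1.25,1.1) .. (\p+2.5,0);}
\draw[very thick,dashed] (7.5,0) .. controls (9.7,0.05) and (9.5,0.3) .. (8.75,1.3);
\draw[very thick] (8.75,1.3)--(7.5,2);
\draw[very thick,dashed] (7.5,2) .. controls (5.5,2.6) and (5,2.6) .. (5,3.2);
\node at (1.25,0.3) {$H_0$};
\node at (3.75,0.3) {$H_1$};
\node at (6.25,0.3) {$H_2$};
\node at (8.65,0.55) {$H_3$};
\node at (4.2,2.35) {$H_4$};
\node[dot,label=below:{$x=u_0$}] at (0,0) {};
\node[dot,label=below:{$u_1$}] at (2.5,0) {};
\node[dot,label=below:{$u_2$}] at (5,0) {};
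\node[dot,label=below:{$u_3$}] at (7.5,0) {};
\node[dot,label=below:{$y=u_4$}] at (10,0) {};
\node[dot,label=left:{$c$}] at (0,2) {};
\node[dot,label=above:{$v_1$}] at (2.5,2) {};
\node[dot,label=above:{$v_2$}] at (5,2) {};
\node[dot,label=above:{$v_3$}] at (7.5,2) {};
\node[dot,label=right:{$b$}] at (10,2) {};
\node[dot,label=above:{$z$}] at (5,3.2) {};
\node[dot,label=above:{$t$}] at (8.75,1.3) {};
\end{tikzpicture}
\caption{A sketch of the reduction for $k=3$. The bottom line is $A$, and $a$ is omitted. Dashed curves stand for the black paths given by induction. A shaded part may have cut vertices or be a single vertex.}
\label{fig:cut}
\end{figure}

\medskip\noindent\textbf{Coloring the parts.}
Let $i\le k$.
The closed disc bounded by $Z_i$ does not contain the edge $bc$, so it contains no filled triangle of $G$.
Since $A$ is induced and $u_i$ is the last neighbor of $v_i$, every chord of $Z_i$ is incident with $v_{i+1}$.
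By $(*)$, the cone $G_i$ is admissible for $(v_i,v_{i+1},o)$.
The cycle $Z_k$ has no chord at all, because $y$ is the only neighbor of $b$ on $A$.
So $G_k$ is also admissible for $(b,o,v_k)$.
Finally, $Z_{k+1}$ is chordless, so $G_{k+1}$ is admissible for $(o,c,b)$.

Let $t$ be the apex of $v_kb$ in $G_k$.
Apply induction to each cone with the triple listed below, and then \emph{exchange red and blue in $H_k$ and in $H_{k+1}$}.
After the exchange, each $H_i$ has a black Hamiltonian path with the following ends, and each of its vertices reaches the following sets within $H_i$.
\[
\begin{array}{l|l|l|l|l}
\text{part}&\text{triple}&\text{ends}&\text{in red}&\text{in blue}\\ \hline
H_i\ (i<k)&(v_i,v_{i+1},o)&u_i,\ u_{i+1}&V(A)\cup N(v_i)&N(v_{i+1})\\
H_k&(b,o,v_k)&u_k,\ t&V(A)&N(b)\cup N(v_k)\\
H_{k+1}&(o,c,b)&v_k,\ z&N(c)&N(b)\cup\{v_1,\dots,v_k\}
\end{array}
\]

\medskip\noindent\textbf{Gluing.}
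Color $tv_k$ black.
For $1\le i<k$, color the edges from $v_i$ to $H_i-u_i$ red.
Color all remaining edges of $G^\circ$ blue.

The black paths of $H_0,\dots,H_k$, the edge $tv_k$, and the black path of $H_{k+1}$ join up to a Hamiltonian path of $G^\circ$ from $x$ to $z$.
This is~\ref{it:black}.

Since $V(A)\subseteq N(a)$ and $v_0=c$, the table gives~\ref{it:red} for the vertices of $H_0$, $H_k$ and $H_{k+1}$.
For $1\le i<k$, a vertex of $H_i$ reaches in red either $A$ or a neighbor $w$ of $v_i$ in $H_i-u_i$.
In the latter event the red edge $wv_i$ leads on to $H_{k+1}$.
This proves~\ref{it:red}.

For~\ref{it:blue}, call a vertex \emph{good} if it reaches $N(b)$ in blue.
The vertices $v_k$ and $t$ are good, being neighbors of $b$.
All edges from $v_k$ to $H_k$ other than $v_kt$ are blue, so all vertices of $H_k$ are good.
Now let $i<k$ and suppose that $v_{i+1}$ is good.
Every edge from $v_{i+1}$ to $H_i$ is blue or ends in $t$, so all vertices of $H_i$ are good.
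If $i\ge1$, the blue edge $u_iv_i$ then shows that $v_i$ is good.
By downward induction, $v_1,\dots,v_k$ and all vertices of $H_0,\dots,H_k$ are good.
By the last row of the table, so are the vertices of $H_{k+1}$.
\end{proof}

\section{Proofs of Decomposition Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ have $n$ vertices, and embed it with outer triangle $abc$.
As $G$ is $4$-connected, no other triangle is filled.
Color $G^\circ$ by Lemma~\ref{lem:key}.
Color $cb$, $ba$ and $ax$ black, the other edges at $b$ blue, and the other edges at $a$ or $c$ red.

The black edges form the Hamiltonian path $c\,b\,a\,x\dots z$.
Every inner neighbor of $a$ or $c$ has a red edge to $a$ or $c$; for $x$ this is the edge $xc$.
Also $ac$ is red.
So by~\ref{it:red} the red edges form a connected spanning subgraph of $G-b$.
By~\ref{it:blue} the blue edges form a connected spanning subgraph of $G-\{a,c\}$.
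The three colors therefore have at least $n-1$, $n-2$ and $n-3$ edges, respectively.
These numbers add up to $3n-6=|E(G)|$.
Thus equality holds for each color, and all three graphs are trees.
\end{proof}

This completes the proof of the main theorem.
The argument needs only that the outer triangle is the unique filled triangle, so it applies to $K_4$ as well.
We now allow separating triangles.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $S$ be a spanning tree of $G$ of maximum degree at most $d$.
We may assume that $G$ has at least four vertices.
In any embedding, a vertex inside an innermost filled triangle lies on no separating triangle.
So we can embed $G$ with an outer triangle $a_0b_0c_0$ whose edge $a_0c_0$ is on no separating triangle.

The \emph{piece} of a filled triangle $\Delta$ is the part of $G$ on or inside $\Delta$, minus the vertices inside smaller filled triangles contained in $\Delta$.
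It is a triangulation whose only filled triangle is $\Delta$.
We build $G$ from the piece of $a_0b_0c_0$ by inserting the other pieces into faces, one at a time.
Let $F$ be the triangulation built so far.
We maintain an edge coloring of $F$ and an orientation of $S$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\itemsep0pt
\item The black, red and blue edges form connected spanning subgraphs of $F$, $F-b_0$ and $F-\{a_0,c_0\}$, respectively.\label{it:conn}
\item Every vertex of $G$ has a directed path in $S$ to $V(F)$.\label{it:reach}
\item Each vertex outside $F$ has indegree at most $d-1$.
At each vertex of $F$, indegree plus black degree is at most $d+1$.\label{it:deg}
\end{enumerate}
To start, color the first piece as in the previous proof, with $(a,b,c)=(a_0,b_0,c_0)$.
Orient $S$ towards $c_0$, which has black degree $1$.

Let $\Delta$ be an inner face of $F$ that is filled in $G$.
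Choose a vertex $a$ of $\Delta$ outside $\{a_0,b_0,c_0\}$.
In the piece of $\Delta$, let $z$ be the apex of the outer edge opposite $a$.
By~\ref{it:reach} there is a directed path $Q$ from $z$ that meets $F$ only in its last vertex $s$, and $s$ must lie on $\Delta$.
Write $\Delta=abc$ so that $s\in\{a,c\}$.
The vertex $a$ lies in both the red and the blue graph.
Since $bc\ne a_0c_0$, we can pick one of $b,c$ in the red graph and the other in the blue graph.
Exchanging the names of these colors for this step if necessary, assume that $c$ is in the red graph and $b$ in the blue graph.

Insert the piece and apply Lemma~\ref{lem:key} to it with the triple $(a,b,c)$.
Color $sx$ black, the new edges at $b$ blue, and the other new edges at $a$ or $c$ red.
As $x$ keeps a red edge to $a$ or $c$, property~\ref{it:conn} persists.
Now reverse $Q$.
A directed path that met $Q$ can be diverted along $Q$ to $z$, so~\ref{it:reach} persists.
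The reversal changes the indegree only at $s$ and $z$.
The vertex $s$ loses an incoming edge and gains a black edge.
The vertex $z$ gains an incoming edge and has black degree $1$.
All other new vertices have black degree $2$.
So~\ref{it:deg} persists too.

When $F=G$, property~\ref{it:conn} and the edge count of the previous proof show that the three color classes are trees.
The black tree is spanning, and by~\ref{it:deg} its maximum degree is at most $d+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rest}]
Barnette~\cite{Bar} proved that every $3$-connected planar graph has a spanning tree of maximum degree at most $3$.
Triangulations other than $K_3$ are $3$-connected, so Theorem~\ref{thm:degree} applies to every triangulation with $d=3$.
Given a Hamiltonian path, it applies with $d=2$.
\end{proof}

\section{Conclusions}\label{sec:conc}

The black path in the proof of Theorem~\ref{thm:main} has adjacent ends $c$ and $z$, so it closes to a Hamiltonian cycle.
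Its construction does not depend on the other two colors.
Omitting them from Section~\ref{sec:key} therefore leaves a proof of Whitney's theorem by a single reduction.
The two trees cost only the last two columns of the table, the two reachability checks, and the final edge count.

\end{document}
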